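\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lutz}{Theorem (Lutz)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\DeclareMathOperator{\dist}{dist}

\title[Borel graphings can require infinite diameter]
{A short proof that Borel graphings can require infinite diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lutz proved, using computability theory, that some Borel graphable equivalence
relation has no Borel graphing of diameter less than $3$. We give a short proof
that uses only the Baire category theorem and a universal $\bPi^0_3$ set. The
proof shows more: our relation has no Borel graphing of finite diameter. A small
variation shows that every positive integer is the least diameter of a Borel
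graphing of some equivalence relation. This answers two questions of Lutz.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Borel graphing} of an equivalence relation $E$ on a Polish space $X$ is
a symmetric irreflexive Borel set $G\subseteq X^2$ whose connected components
are the $E$-classes. If one exists, $E$ is \emph{Borel graphable}. The
\emph{diameter} of $G$ is $\sup\{\dist_G(x,y): x\mathrel{E}y\}$.

\subsection*{Previous results}
Borel graphability was introduced by Arant \cite{Arant}. Arant, Kechris and Lutz
\cite[Question~1]{AKL} asked whether every Borel graphable relation has a Borel
graphing of diameter at most $2$. A recent preprint of Hu \cite{Hu} shows that
orbit equivalence relations of Borel actions of Polish groups always do. In
general the answer is no \cite[Theorem~1.1]{Lutz}.

\begin{lutz}
There is an equivalence relation on a Polish space which is Borel graphable but
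for which every Borel graphing has diameter at least $3$.
\end{lutz}

Lutz's example has a Borel graphing of diameter at most $4$. He asked whether
some Borel graphable relation has no Borel graphing of finite diameter. He also
asked whether, for each $n$, some relation has a Borel graphing of diameter
$n+1$ but none of diameter $n$. To my knowledge, his is the only previous proof
of the theorem, and both questions have remained open.

\subsection*{What is new}
We give a simpler proof of Lutz's theorem, in the following stronger form.

\begin{theorem}\label{thm:infinite}
There is an equivalence relation on a Polish space which is Borel graphable but
for which every Borel graphing has infinite diameter.
\end{theorem}

A few more lines answer the other question.

\begin{theorem}\label{thm:finite}
For every integer $d\ge1$ there is an equivalence relation on a Polish space
which has a Borel graphing of diameter $d$ but none of smaller diameter.
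\end{theorem}

The proof in \cite{Lutz} starts from a relation defined by genericity over
transfinite Turing jumps, and imports its Borel graphability from \cite{AKL}.
The lower bound uses forcing for the lightface Borel hierarchy, Yu's analogue of
van Lambalgen's theorem, and a key lemma. That lemma constructs two generics
such that \emph{every} sufficiently generic real is mutually generic with one of
them. It is needed because a path of length $2$ has continuum many possible
midpoints.

We use a different relation and need none of these results. Our relation is
defined from a Borel graph, so it is Borel graphable by definition. The
component on which a given graphing fails is a single ray, so there are no
unknown midpoints to control. Besides the definition and elementary closure
properties of the Borel hierarchy, we use two textbook facts.
\begin{itemize}
\item The Baire category theorem: a meager open subset of a Polish space is
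empty \cite[8.4]{Kechris}.
\item For each Polish space $Y$ there is a $\bPi^0_3$ set
$\mathcal U\subseteq 2^\N\times Y$ such that every $\bPi^0_3$ subset of $Y$ is a
section $\mathcal U_p=\{y:(p,y)\in\mathcal U\}$ \cite[22.3]{Kechris}.
\end{itemize}

\subsection*{The idea and its sources}
Each real $w$ codes a meager set $M^w$. We attach to $w$ a ray in which two
consecutive vertices together determine $w$, while nonconsecutive pairs lie
outside $M^w$. The first property lets us assemble these rays into a Borel
graph. Given any Borel graph $G$ with the same components, a diagonal argument
finds a component which is the ray of a single $w$, and on which all edges of
$G$ lie in $M^w$. So $G$ has no shortcuts along that ray.

Using generic pairs as non-edges is Lutz's idea \cite{Lutz}. Generic reals which
jointly code a given real go back to Mostowski \cite{Mostowski}; see
\cite{HHKVW} for prescribed patterns of such coding. We do the coding with a
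one-time pad. Lemma~\ref{lem:diagonal} combines the usual proof that Borel sets
have the Baire property with the classical observation that a truth definition,
however complex, has a simple implicit definition (see, e.g., \cite{Simpson}).
The hubs in the proof of Theorem~\ref{thm:finite} are a form of the witness
coding of \cite{AKL}.

\section{Two lemmas}

Let $C=2^\N$, with bitwise addition modulo $2$. A \emph{cylinder} in $C^4$ or
$C^\N$ is a nonempty set obtained by prescribing finitely many bits. Cylinders
are compact and open, and form a basis. Let $N_0,N_1,\dots$ list the cylinders
of $C^4=C^2\times C^2$. Using a fixed bijection $\N^2\to\N$, read each $w\in C$
as an array of bits $w(n,k)$, and put
\[
 U^w_n=\bigcup\{N_k: w(n,k)=1\},\qquad M^w=\bigcup_n\partial U^w_n .
\]
The boundary of an open set is nowhere dense, so $M^w$ is meager in $C^4$. For
each cylinder $N\subseteq C^4$,
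\begin{equation}\label{eq:tests}
 \{w: N\subseteq U^w_n\}\text{ is open (by compactness), and }
 \{w: N\cap U^w_n=\varnothing\}\text{ is closed.}
\end{equation}

\begin{lemma}\label{lem:ray}
There are Borel maps $x_0,x_1,\ldots\colon C\to C^2$ such that for all $w\in C$
and $i,j\in\N$:
\begin{enumerate}
\item[(a)] the second coordinate of $x_i(w)$ and the first coordinate of
$x_{i+1}(w)$ add up to $w$;
\item[(b)] if $j\ge i+2$, then $(x_i(w),x_j(w))\notin M^w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will take
\[
 x_i(w)=(a_i+w,\ a_{i+1})
\]
for some $a=(a_0,a_1,\dots)\in C^\N$. Then (a) holds for any $a$, and we only
have to choose $a$, in a Borel way from $w$, so that (b) holds. For $j\ge i+2$
let
\[
 \varphi^w_{ij}(a)=(a_i+w,\ a_{i+1},\ a_j+w,\ a_{j+1}).
\]
The indices $i,i+1,j,j+1$ are distinct, so $\varphi^w_{ij}\colon C^\N\to C^4$ is
a coordinate projection followed by a translation. Thus it is continuous and
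maps each cylinder $V$ onto a cylinder. For fixed $V$, this image depends on
only finitely many bits of $w$.

Enumerate the cylinders of $C^\N$, the bit positions of $C^\N$, and the triples
$(i,j,n)$ with $j\ge i+2$. Let $V_0=C^\N$. If $(i,j,n)$ is the $t$-th triple,
let $V_{t+1}$ be the first cylinder $V\subseteq V_t$ which prescribes the $t$-th
bit and satisfies
\begin{equation}\label{eq:decide}
 \varphi^w_{ij}(V)\subseteq U^w_n
 \quad\text{or}\quad
 \varphi^w_{ij}(V)\cap U^w_n=\varnothing .
\end{equation}
Such a $V$ exists. If $\varphi^w_{ij}(V_t)$ meets $U^w_n$, continuity gives
arbitrarily small subcylinders satisfying the first alternative. Otherwise every
subcylinder satisfies the second.

Let $a$ be the unique point of $\bigcap_t V_t$. By \eqref{eq:decide}, the open
set $\varphi^w_{ij}(V_{t+1})$ misses $\partial U^w_n$. Every triple is treated,
so (b) holds. By \eqref{eq:tests}, condition \eqref{eq:decide} is Borel in $w$
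for each $V$. By induction on $t$, the sets $\{w:V_t=V\}$ are therefore Borel,
and so $a$ is a Borel function of $w$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
There is a Borel set $F\subseteq C\times C$ with the following property. For
every Borel set $B\subseteq C\times C^4$ there are $p,w\in C$ such that
$F_p=\{w\}$ and, if $B_p$ is countable, then $B_p\subseteq M^w$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subseteq C\times C^2$ be a universal $\bPi^0_3$ set, and put
\[
 F=\{(p,w):(p,p,w)\in\mathcal U\}.
\]

Let $B$ be given. The \emph{rank} of a Borel set is the least $\alpha\ge1$ such
that the set is $\bSigma^0_\alpha$. By definition, a Borel set which is not open
is a countable union of complements of sets of smaller rank. Decomposing
repeatedly, we obtain Borel sets $B^0=B,B^1,B^2,\dots$ (repetitions allowed)
such that each $B^n$ which is not open has the form
\[
 B^n=\bigcup_{m\in I_n}\bigl((C\times C^4)\setminus B^m\bigr),
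\]
where $I_n\subseteq\N$ and each $B^m$ with $m\in I_n$ has smaller rank than
$B^n$. Let $S$ be the set of pairs $(p,w)$ such that, for all $n$ and $k$,
\begin{equation}\label{eq:recursion}
 w(n,k)=1\iff
 \begin{cases}
  N_k\subseteq B^n_p, &\text{if $B^n$ is open},\\
  \exists m\in I_n\ \ N_k\cap U^w_m=\varnothing, &\text{otherwise}.
 \end{cases}
\end{equation}
This defines row $n$ of $w$ from $p$ and the rows of smaller rank. So for each
$p$ there is exactly one $w$ with $(p,w)\in S$.

The right side of \eqref{eq:recursion} is an open condition on $(p,w)$ in the
first case, since $N_k$ is compact. It is an $F_\sigma$ condition in the second
case, by \eqref{eq:tests}. Each instance of \eqref{eq:recursion} thus defines
the union of an $F_\sigma$ set and a $G_\delta$ set. Hence $S$ is $\bPi^0_3$,
whatever the rank of $B$. Choose $p$ with $\mathcal U_p=S$. Then $F_p=S_p$,
which is a singleton $\{w\}$.

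For this $p$ and $w$, \eqref{eq:recursion} gives $U^w_n=B^n_p$ if $B^n$ is open,
and otherwise
\[
 U^w_n=\bigcup_{m\in I_n}\bigl(C^4\setminus\overline{U^w_m}\bigr).
\]
Outside $M^w$, each $U^w_m$ agrees with its closure. So, by induction on rank,
$U^w_n$ and $B^n_p$ agree outside $M^w$ for every $n$. In particular, $U^w_0$
and $B_p$ do. If $B_p$ is countable, then the open set
$U^w_0\subseteq B_p\cup M^w$ is meager, hence empty, and so $B_p\subseteq M^w$.
\end{proof}

\section{Proofs of the theorems}

Fix maps $x_i$ as in Lemma~\ref{lem:ray} and a set $F$ as in
Lemma~\ref{lem:diagonal}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $X=C\times\N\times C^2$, and say that the point $(p,i,x)$ lies \emph{over}
$p$. Let $H$ be the graph on $X$ whose edges join
\[
 (p,\,i,\,x_i(w))\quad\text{and}\quad(p,\,i+1,\,x_{i+1}(w)),
 \qquad\text{for }(p,w)\in F\text{ and }i\in\N .
\]
This graph is Borel. Indeed, by Lemma~\ref{lem:ray}(a), the only $w$ that can
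produce an edge between $(p,i,x)$ and $(p,i+1,y)$ is the sum of the second
coordinate of $x$ and the first coordinate of $y$. For this $w$, the conditions
$(p,w)\in F$, $x=x_i(w)$ and $y=x_{i+1}(w)$ are Borel in $(p,x,y)$. So the
connectedness relation $E$ of $H$ is Borel graphable.

Let $G$ be any Borel graphing of $E$. Apply Lemma~\ref{lem:diagonal} to the
Borel set
\[
 B=\bigl\{(p,x,y)\in C\times C^2\times C^2:
   \exists i,j\ \ (p,i,x)\mathrel{G}(p,j,y)\bigr\}
\]
to obtain $p$ and $w$. Since $F_p=\{w\}$, the points
\[
 v_i=(p,\,i,\,x_i(w)),\qquad i\in\N,
\]
form one $E$-class, and every other point over $p$ is alone in its class. Edges
of $G$ join distinct equivalent points, so $B_p$ contains only pairs of the form
$(x_i(w),x_j(w))$. Thus $B_p$ is countable, and hence $B_p\subseteq M^w$. By
Lemma~\ref{lem:ray}(b), $G$ has no edge between $v_i$ and $v_j$ when $j\ge i+2$.
A $G$-path starting at $v_0$ stays in the class $\{v_i:i\in\N\}$, so
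$\dist_G(v_0,v_n)\ge n$ for every $n$.
\end{proof}

In particular, this proves Lutz's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $d=1$, take a two-point space with a single class. For $d\ge2$, let
$X_d=C\times\{0,\dots,d\}\times C^2$. Call $(p,0,(s,t))$ a \emph{hub} if $s$ and
$t$ are distinct elements of $F_p$. Let $H_d$ be the restriction of $H$ to
$X_d$, together with edges joining each hub to every other point of $X_d$ over
the same $p$. This is a Borel graph. Let $E_d$ be its connectedness relation.

If $F_p$ is empty, there are no edges over $p$. If $F_p$ has one element, the
edges over $p$ form a path of length $d$. If $F_p$ has more than one element,
there is a hub over $p$, and any two points over $p$ are at distance at most
$2$. So $H_d$ has diameter at most $d$.

Now let $G$ be any Borel graphing of $E_d$, and define $B$, $p$, $w$ and
$v_0,\dots,v_d$ as in the previous proof. Since $F_p=\{w\}$, there is no hub
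over $p$. So $\{v_0,\dots,v_d\}$ is a class, and all other classes over $p$ are
singletons. Hence $B_p$ is finite and $B_p\subseteq M^w$. As before,
Lemma~\ref{lem:ray}(b) gives $\dist_G(v_0,v_d)\ge d$. Thus every Borel graphing
of $E_d$ has diameter at least $d$, and $H_d$ has diameter exactly $d$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Arant}
T.~Arant, \emph{The effective theory of graphs, equivalence relations, and
Polish spaces}, Ph.D. thesis, University of California, Los Angeles, 2019.

\bibitem{AKL}
T.~Arant, A.~S. Kechris and P.~Lutz, \emph{Borel graphable equivalence
relations}, Adv. Math. \textbf{487} (2026), 110765; arXiv:2409.08624.

\bibitem{HHKVW}
M.~E. Habi\v{c}, J.~D. Hamkins, L.~D. Klausner, J.~Verner and K.~J. Williams,
\emph{Set-theoretic blockchains}, Arch. Math. Logic \textbf{58} (2019),
965--997; arXiv:1808.01509.

\bibitem{Hu}
X.-Y. Hu, \emph{Borel graphings of Polish group actions}, preprint, 2026;
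arXiv:2612.11812.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in
Mathematics 156, Springer, 1995.

\bibitem{Lutz}
P.~Lutz, \emph{A Borel graphable equivalence relation with no Borel graphing of
diameter two}, arXiv preprint, January 2026.

\bibitem{Mostowski}
A.~Mostowski, \emph{A remark on models of the G\"odel--Bernays axioms for set
theory}, in: Sets and Classes (G.~H. M\"uller, ed.), North-Holland, 1976,
325--340.

\bibitem{Simpson}
S.~G. Simpson, \emph{Implicit definability in arithmetic}, Notre Dame J. Formal
Logic \textbf{57} (2016), 329--339.

\end{thebibliography}

\end{document}
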